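\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{cl}{Claim}
\newtheorem{st}{Step}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Factorizations of an integer matrix\\ into matrices of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For an integer $n\times n$ matrix $M$ and a number $k\geq 2$ one would like to know in how many ways $M$ can be written as a product of $k$ integer matrices. For $n=1$ this leads to the classical divisor functions. For $n\geq 2$, which we assume throughout, there are infinitely many factorizations. Hence we fix a norm $\|\cdot\|$ on $M_n(\R)$ and set
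\[
\tau_k(T,M)=\#\{(A_1,\dots,A_k)\in M_n(\Z)^k \mid A_1\cdots A_k=M,\ \|A_i\|\leq T\}\;.
\]
Afifurrahman proves in \cite{Af}, theorem 2.1, that $\tau_k(T,M)\leq T^{(k-1)(n^2-n)+o(1)}$ uniformly for nonsingular $M$ and that $\tau_2(T,M)\leq T^{n^2+o(1)}$ for singular $M$. He raises the problem of sharpening these bounds. The function $\tau_2$ is the subject of recent work of Browning, Kalinin, Ostafe, Schindler and Wurzinger \cite{BKOSW}, who treat nonsingular matrices and the zero matrix. To our knowledge not even the order of growth was known in general for three or more factors, or for two factors and a matrix of intermediate rank.

In this work we solve the problem for nonsingular $M$ and any number of factors, and for two factors and any nonzero $M$. Write $n=qk+r$ with $0\leq r<k$ and set
\[
t=\tfrac12\bigl(n^2-r(q+1)^2-(k-r)q^2\bigr),\qquad
b=\begin{cases}(r-1)(k-r-1)&\text{if } r>0\\ 0&\text{if } r=0\;.\end{cases}
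\]
Thus $t$ is the number of edges of the $k$-partite Tur\'an graph on $n$ vertices.

\begin{theo}
Let $M\in M_n(\Z)$. Below, $c$ denotes a positive constant depending on $M$, $k$ and the norm.
\begin{enumerate}
\item If $M$ is nonsingular, then $\tau_k(T,M)\sim c\,T^{kt}(\log T)^b$ as $T\to\infty$.
\item For every $\varepsilon>0$ we have $\tau_k(T,M)\ll T^{kt+\varepsilon}$, uniformly for all nonsingular $M$.
\item If $M$ has rank $m$ with $0<m<n$, then
\[
\tau_2(T,M)\sim\begin{cases}
c\,T^{\,n(n-m)+m^2/2}&\text{if $m$ is even}\\
c\,T^{\,n(n-m)+(m^2-1)/2}\log T&\text{if $m$ is odd}\;.
\end{cases}
\]
\end{enumerate}
\end{theo}

By the first part, the exponent in the second part is optimal. We claim no novelty for these two parts when $k=2$. As an example, for $k>n$ the number of solutions of $\gamma_1\cdots\gamma_k=1$ in $GL_n(\Z)$ with $\|\gamma_i\|\leq T$ grows like $T^{kn(n-1)/2}(\log T)^{(n-1)(k-n-1)}$. We obtain no error terms, and we do not treat singular $M$ for $k\geq3$.

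For nonsingular $M$ we compare the count with a volume by the method of Duke, Rudnick and Sarnak \cite{DRS} and of Eskin and McMullen \cite{EM}. The use of mixing of higher order in such a count goes back to Gorodnik, Takloo-Bighash and Tschinkel \cite{GTT}. The main task is to find the volume. In section \ref{real} we view a real factorization as a chain of nested ellipsoids and prove a real analogue of Birkhoff's count of subgroups. The number $b$ then appears as the dimension of a polytope of Gelfand--Tsetlin patterns. The optimization problem which produces $t$ also governs the codimension of the variety $A_1\cdots A_k=0$ and the volume of its neighbourhoods, see \cite{Ao}, \cite{LR} and \cite{Ti}. We need the volume of a nonzero fiber with prescribed determinants instead, and we do not use these results.

For singular $M$ the solutions form infinitely many arithmetic orbits. In section \ref{resolution} we add to a solution a flag of two sublattices, as Katznelson \cite{Ka} does with one sublattice for matrices of fixed rank. Over a fixed flag the problem becomes a nonsingular one of size $m$ together with linear conditions. In section \ref{sum} we sum over all flags. The sum converges for even $m$ and diverges logarithmically for odd $m$.

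\section{The real factorizations}\label{real}
Let $G=SL_n(\R)$ and $\Gamma=SL_n(\Z)$, and normalize the Haar measure by $\vol(G/\Gamma)=1$. We write $|\cdot|$ for the Euclidean operator norm and assume $T\geq3$. Unless we say otherwise, implied constants may depend on all fixed data.

For $h\geq 0$ let $t(h,k)$ be the maximum of $\sum_{i<i'}d_id_{i'}$ over all integers $d_1,\dots,d_k\geq0$ with sum $h$. It is attained exactly when the $d_i$ differ by at most one, so $t(n,k)=t$. The differences $t(h+1,k)-t(h,k)=h-\lfloor h/k\rfloor$ are nondecreasing in $h$. Hence $t(h,k)\leq ht/n$ for $h\leq n$.

\begin{df}
A \emph{chain} is a sequence $0=\lambda^0\leq\lambda^1\leq\dots\leq\lambda^k$ of vectors in $\R^n$, each with weakly decreasing entries. Here $\leq$ is meant componentwise. The \emph{energy} of the chain is
\[
E=\sum_{i=1}^k\ \sum_{j<l}\bigl(\min(\lambda^{i-1}_j,\lambda^i_l)-\lambda^{i-1}_l\bigr)\;.
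\]
\end{df}

Set $d_i(z)=\#\{j\mid \lambda^{i-1}_j\leq z<\lambda^i_j\}$. The summand above is the measure of the set of $z$ with $z<\lambda^{i-1}_j$ and $\lambda^{i-1}_l\leq z<\lambda^i_l$. It follows that
\begin{equation}\label{energy}
E=\int_0^\infty\sum_{i<i'}d_i(z)d_{i'}(z)\,dz\ \leq\ \frac tn\sum_j\lambda^k_j\;.
\end{equation}

\begin{df}
Let $x=(x_1,\dots,x_k)\in GL_n(\R)^k$. Set $X_0=1$ and $X_i=x_1\cdots x_i$. The group $G^{k-1}$ acts by $(g\cdot x)_i=g_{i-1}x_ig_i^{-1}$, where $g_0=g_k=1$. Let
\[
V(x,T)=\vol\{g\in G^{k-1}\mid\ |(g\cdot x)_i|\leq T\text{ for all }i\}\;.
\]
For $x=(1,\dots,1)$ we write $V_k(T)$, and we set $V_1(T)=1$.
\end{df}

For $P\in GL_n(\R)$ let $\lambda(P)$ be the weakly decreasing vector such that the $e^{-\lambda_j(P)}$ are the singular values of $P$. For weakly decreasing $\mu,\lambda\in\R^n$ let $\pi_C(\mu,\lambda)$ be the probability that a random $u\in SO(n)$ satisfies $|\diag(e^{\mu})\,u\,\diag(e^{-\lambda})|\leq C$.

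\begin{lem}\label{step}
We have $\pi_1(\mu,\lambda)=0$ unless $\mu\leq\lambda$. If $\mu\leq\lambda$, then
\[
\pi_1(\mu,\lambda)\ll\prod_{j<l}\min(1,e^{\lambda_l-\mu_j})\ll\pi_n(\mu,\lambda)
\]
with constants depending only on $n$.
\end{lem}
\begin{proof}
The first assertion holds because multiplication by a contraction does not increase any singular value. Set $\epsilon_{jl}=\min(1,e^{\lambda_l-\mu_j})$ and let $\mathcal E$ be the event that $|u_{jl}|\leq\epsilon_{jl}$ for all $j<l$. The matrix in question has the entries $u_{jl}e^{\mu_j-\lambda_l}$, and $\mu_j\leq\lambda_l$ for $j\geq l$. Hence $\pi_1\leq\mathrm{Prob}(\mathcal E)\leq\pi_n$. The $u_{jl}$ with $j<l$ are local coordinates at the identity, so $\mathrm{Prob}(\mathcal E)\gg\prod\epsilon_{jl}$.

For the upper bound write a standard Gaussian matrix as $Z=Lu$, with $L$ lower triangular with positive diagonal and $u\in O(n)$. Then $u$ is Haar distributed and independent of $L$. As $\epsilon_{jl}$ is nondecreasing in $j$, the events $\mathcal E$ and $|L|\leq1$ together imply $|Z_{jl}|\leq n\epsilon_{jl}$ for all $j<l$. The last event has probability $\ll\prod\epsilon_{jl}$.
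\end{proof}

Let $\PP(x,T)$ be the polytope of chains with $\lambda^k=\lambda(T^{-k}X_k)$ and $\sum_j\lambda^i_j=\log(T^{in}/|\det X_i|)$ for all $i$. These equations define an affine space of dimension $(k-1)(n-1)$, and we integrate with respect to its Lebesgue measure. For $\eta>0$ let $\PP^\eta(x,T)$ be the part where $\lambda^i_j-\lambda^i_{j+1}\geq\eta$ for $0<i<k$ and $j<n$.

\begin{pro}\label{integral}
With constants depending only on $n$, $k$ and $\eta$ we have
\[
V(x,T)\ll\int_{\PP(x,T)}e^{E}\qquad\text{and}\qquad V(x,nT)\gg\int_{\PP^\eta(x,T)}e^{E}\;.
\]
\end{pro}
\begin{proof}
Set $P_i=T^{-i}X_ig_i^{-1}$. Then $P_0=1$ and $P_k$ are fixed, the other $P_i$ run through the matrices of a given determinant, and $(g\cdot x)_i=TP_{i-1}^{-1}P_i$. Multiplying $P_i$ on the right by a fixed reflection if necessary, we may assume $\det P_i>0$. In the Cartan decomposition $P_i=u_i\diag(e^{-\lambda^i})v_i$ the Haar measure is a constant multiple of $\prod_{j<l}\sinh(\lambda^i_j-\lambda^i_l)\,d\lambda^i\,du_i\,dv_i$. We integrate over $u_i,v_i$ in the order $i=1,2,\dots,k-1$. This shows that the set where $|P_1|\leq1$ and $|P_{i-1}^{-1}P_i|\leq C$ for $i\geq2$ has volume
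\[
\text{const}\cdot\int_{\lambda^1\geq0}\ \prod_{i=1}^{k-1}\Bigl(\pi_C(\lambda^i,\lambda^{i+1})\prod_{j<l}\sinh(\lambda^i_j-\lambda^i_l)\Bigr)\;.
\]
We have $\sinh z\leq e^z$, and $\sinh z\gg e^z$ for $z\geq\eta$. Furthermore $\mu_j-\mu_l+\min(0,\lambda_l-\mu_j)=\min(\mu_j,\lambda_l)-\mu_l$. Now apply lemma \ref{step} with $C=1$ and with $C=n$.
\end{proof}

\begin{pro}\label{order}
We have $V_k(T)\asymp T^{kt}(\log T)^b$.
\end{pro}
\begin{proof}
Set $L=\log T$. The polytope in question is $L\PP$, where $\PP$ consists of the chains with $\lambda^k=(k,\dots,k)$ and $\sum_j\lambda^i_j=in$. The function $E$ is continuous, piecewise linear and homogeneous of degree one, and $E\leq kt$ on $\PP$ by (\ref{energy}).

\begin{cl}
The set $\mathcal F\subseteq\PP$ where $E=kt$ is a nonempty polytope of dimension $b$.
\end{cl}
Indeed, $\sum_i d_i(z)=n$ for $0\leq z<k$. So a chain lies in $\mathcal F$ if and only if all $d_i(z)$ are $q$ or $q+1$ for these $z$. This means that $\lambda^i$ consists of $iq$ entries $k$, followed by $r$ entries $\nu^i_1,\dots,\nu^i_r$, followed by zeros, where
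\[
\nu^0=0,\qquad \nu^k=(k,\dots,k),\qquad \nu^i_{j+1}\leq\nu^{i-1}_j\leq\nu^i_j,\qquad \sum_j\nu^i_j=ir\;.
\]
For $r=0$ this is a single point. Let $r>0$. The inequalities force $\nu^i_j=0$ for $i<j$ and $\nu^i_j=k$ for $i\geq j+k-r$. There remain $r(k-r)$ entries, which we call free. Each row $0<i<k$ contains a free entry, so the row sums impose $k-1$ independent equations. Choose a subset $\{s_1<\dots<s_r\}$ of $\{1,\dots,k\}$ uniformly at random and set $\nu^i_j=k\cdot\mathrm{Prob}(s_j\leq i)$. This satisfies all conditions. Every inequality involving a free entry is strict, because the event $s_j=i$ is possible for $j\leq i\leq j+k-r$ and the event $s_j<i<s_{j+1}$ is possible for $j<i\leq j+k-r$. Hence $\dim\mathcal F=r(k-r)-(k-1)=b$, which proves the claim.

Triangulating $\PP$ so that $E$ is affine on each simplex, we see that $kt-E\geq c_0\,\mathrm{dist}(\cdot,\mathcal F)$ on $\PP$ for some $c_0>0$. By proposition \ref{integral},
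\[
V_k(T)\ll T^{kt}\int e^{-c_0\,\mathrm{dist}(y,L\mathcal F)}dy\ll T^{kt}L^b\;.
\]
For small $\eta>0$ the chain with $\lambda^i_j=i+\eta(n+1-2j)$ for $0<i<k$ is an interior point of $\PP$. Let $\mathcal B$ be a small ball around it. By convexity $(L-1)\mathcal F+\mathcal B$ lies in $L\PP$, and the gaps $\lambda^i_j-\lambda^i_{j+1}$ for $0<i<k$ are at least $\eta$ there. This set has volume $\gg L^b$, and $E\geq ktL-O(1)$ on it. Hence $V_k(nT)\gg T^{kt}L^b$.
\end{proof}

\begin{thm}[Comte, Lion, Rolin]\label{clr}
If the members of a semialgebraic family of sets have finite volume, then the volume is a polynomial in globally subanalytic functions of the parameter and their logarithms.
\end{thm}
\begin{proof}
See \cite{CLR}.
\end{proof}

\begin{cor}\label{volume}
Fix $x$ and let $R_T=\{g\in G^{k-1}\mid\|(g\cdot x)_i\|\leq T\text{ for all }i\}$. Then $\vol R_T\sim c\,T^{kt}(\log T)^b$ with $c>0$.
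\end{cor}
\begin{proof}
The substitution $h_i=X_ig_iX_i^{-1}$ preserves the measure. For $y=g\cdot x$ we have
\begin{equation}\label{partial}
y_{i+1}\cdots y_j=X_i^{-1}h_ih_j^{-1}X_j\qquad(0\leq i<j\leq k)\;.
\end{equation}
Hence $V_k(T/C)\leq\vol R_T\leq V_k(CT)$ for some $C$, which gives the order of magnitude. If the unit ball of the norm is a polytope, then $R_T$ is a semialgebraic family. The Haar measure of a subset of $G$ is proportional to the Lebesgue measure of the cone joining it to $0$, so theorem \ref{clr} applies. Expanding in Puiseux series at infinity we find $\vol R_T\sim c\,T^\alpha(\log T)^\beta$ with $c>0$. Necessarily $\alpha=kt$ and $\beta=b$.

An arbitrary norm agrees with a norm of this kind up to a factor $1+\eta$. Therefore the upper and lower limits of $T^{-kt}(\log T)^{-b}\vol R_T$ differ at most by a factor $(1+\eta)^{kt}$, for every $\eta>0$.
\end{proof}

\section{The nonsingular case}
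In this section $M$ is nonsingular. The group $\Gamma^{k-1}$ acts freely on the integral factorizations $x$ of $M$. An orbit is determined by the signs of the $\det X_i$ and the lattices $\Z^n\supseteq X_1\Z^n\supseteq\dots\supseteq X_k\Z^n=M\Z^n$. Hence the number of orbits is $2^{k-1}$ times the number of chains of subgroups
\begin{equation}\label{subgroups}
0=H_0\subseteq H_1\subseteq\dots\subseteq H_k=\Z^n/M\Z^n\;.
\end{equation}

\begin{thm}[Howe--Moore, Mozes]\label{mixing}
Let $\Gamma'\subset G$ be a lattice, and give $G/\Gamma'$ the invariant probability measure. For bounded measurable functions $f_0,\dots,f_{k-1}$ we have
\[
\int_{G/\Gamma'}\prod_if_i(h_iy)\,dy\longrightarrow\prod_i\int_{G/\Gamma'} f_i
\]
if $h_ih_j^{-1}\to\infty$ in $G$ for all $i\neq j$.
\end{thm}
\begin{proof}
See \cite{HM} for $k=2$ and \cite{Mo} in general.
\end{proof}

\begin{thm}\label{nonsingular}
We have $\tau_k(T,M)\sim c\,T^{kt}(\log T)^b$ with $c>0$.
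\end{thm}
\begin{proof}
Fix an integral factorization $x$ of $M$ and set $N(T)=\#(\Gamma^{k-1}\cap R_T)$. The number of orbits is finite and positive. By corollary \ref{volume} it is therefore enough to prove $N(T)\sim\vol R_T$.

\setcounter{st}{0}
\begin{st}
Fix $C$ and $0\leq i<j\leq k-1$. We show that the part of $R_T$ where $|h_ih_j^{-1}|\leq C$ has volume $o(\vol R_T)$. Set $\ell=j-i$. By (\ref{partial}) we have $|h_{l-1}h_l^{-1}|\ll T$ for all $l$. On the part in question also $|h_{j-1}h_i^{-1}|\ll T$ and $|h_ih_{j+1}^{-1}|\ll T$. We integrate over $h_j$, then over $h_{i+1},\dots,h_{j-1}$, and then over the remaining variables. This gives the bound $O(V_\ell(C'T)V_{k-\ell}(C'T))$ for some $C'$.

Now use proposition \ref{order}. The number $t(n,\ell)$ is strictly increasing in $\ell$ for $\ell\leq n$ and constant afterwards. So we save a power of $T$ unless $\ell\geq n$ and $k-\ell\geq n$. In that case the exponent of $\log T$ in our bound is at most $(n-1)(\ell-n)+(n-1)(k-\ell-n)$. This is smaller than $b=(n-1)(k-n-1)$.
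\end{st}

\begin{st}
For $h\in G$ let $\rho_h$ be the right translation $(g_i)\mapsto(g_iX_i^{-1}hX_i)$ of $G^{k-1}$. If $y=g\cdot x$, then
\[
\rho_h(g)\cdot x=(h^{-1}y_1,\ y_2,\dots,y_{k-1},\ y_kM^{-1}hM)\;.
\]
Given $\eta>0$, we can thus choose a symmetric neighbourhood $\OO$ of $1\in G$ such that $\OO^{k-1}R_T$ and all $\rho_h(R_T)$ with $h\in\OO$ lie in $R_{(1+\eta)T}$, for every $T$. Let $\varphi\geq0$ be continuous with compact support in $\OO$ and integral $1$. Set $\tilde\varphi(g\Gamma)=\sum_{\gamma\in\Gamma}\varphi(g\gamma)$. Unfolding shows that the integral of $\prod_i\tilde\varphi(g_i\Gamma)$ over $R_T$ lies between $N(T/(1+\eta))$ and $N((1+\eta)T)$. Hence
\begin{equation}\label{sandwich}
N(T/(1+\eta)^2)\leq\int_{R_T}\int_G\varphi(h)\prod_{i=1}^{k-1}\tilde\varphi(g_iX_i^{-1}hX_i\Gamma)\,dh\,dg\leq N((1+\eta)^2T)\;.
\end{equation}
\end{st}

\begin{st}
The group $\Gamma'=\bigcap_{i=0}^{k-1}X_i\Gamma X_i^{-1}$ has finite index in $\Gamma$. For $0<i<k$ the function $f_i(y\Gamma')=\tilde\varphi(X_i^{-1}yX_i\Gamma)$ is bounded with mean $1$. The image of $\varphi(h)\,dh$ in $G/\Gamma'$ has a bounded density $f_0$ of mean $1$. The inner integral in (\ref{sandwich}) equals $\int\prod_{i=0}^{k-1}f_i(h_iy)\,dy$. By theorem \ref{mixing} and the first step, the double integral is asymptotic to $\vol R_T$. By corollary \ref{volume} we may let $\eta\to0$, and we obtain $N(T)\sim\vol R_T$.\qedhere
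\end{st}
\end{proof}

\begin{thm}
We have $\tau_k(T,M)\ll T^{kt+\varepsilon}$, with a constant that does not depend on $M$.
\end{thm}
\begin{proof}
All constants in this proof are independent of $M$. We may use the operator norm and assume $d=|\det M|\leq T^{kn}$. For a small neighbourhood $\OO$ of $1$ in $G^{k-1}$ the sets $\OO\gamma$ with $\gamma\in\Gamma^{k-1}$ are disjoint. So the orbit of $x$ contributes $O(V(x,2T))$. By proposition \ref{integral} and (\ref{energy}) this is
\[
\ll (T^{kn}/d)^{t/n}(\log T)^{kn}\;.
\]
It remains to show that there are $O(d^{\,t/n+\varepsilon})$ chains (\ref{subgroups}). By Birkhoff's formula (see \cite{Bu}), an abelian $p$-group of type $\lambda$ has
\[
\prod_{j\geq1}p^{\mu'_{j+1}(\lambda'_j-\mu'_j)}\binom{\lambda'_j-\mu'_{j+1}}{\mu'_j-\mu'_{j+1}}_p
\]
subgroups of type $\mu$, where the prime denotes the conjugate partition. We have $\binom uv_p\leq4p^{v(u-v)}$, and in our situation at most $n$ of the binomial coefficients differ from $1$. So this number is at most $4^np^{\sum_j\mu'_j(\lambda'_j-\mu'_j)}$. Hence there are at most $4^{nk}p^E$ chains of $p$-groups with given types $\lambda^0,\dots,\lambda^k$ in the $p$-part of $H_k$. If $p^v$ is the order of this $p$-part, then $E\leq vt/n$ by (\ref{energy}), and there are at most $(v+1)^{nk}$ choices of types. Multiply over all $p\mid d$ and use the divisor bound.
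\end{proof}

\section{A resolution by flags}\label{resolution}
From now on $k=2$ and $M$ has rank $m$ with $0<m<n$. Set
\[
\sigma=n-m,\qquad w=2\lfloor m^2/4\rfloor=\sum_{i=1}^m|m+1-2i|,\qquad a=n\sigma+w\;.
\]
For a continuous function $\Phi\geq0$ with compact support on $M_n(\R)^2$ we are going to study
\[
\tau(\Phi,T)=\sum_{AB=M}\Phi(A/T,B/T)\;,
\]
where the sum runs over the integral solutions. After a linear change of variables we may assume that $M=\diag(D,0)$ with $D\in M_m(\Z)$ nonsingular. Let $A_1$ consist of the first $m$ rows of $A$ and $A_2$ of the others. Split the columns of $B$ in the same way. The equation becomes
\[
A_1B_1=D,\qquad A_1B_2=0,\qquad A_2B_1=0,\qquad A_2B_2=0\;.
\]
For a primitive sublattice $W\subseteq\Z^n$ let $H(W)$ be its covolume, with $H(0)=1$. Let $W^\perp$ be the lattice of integral rows which vanish on $W$. It has the same covolume. We use that every lattice has a reduced basis: the lengths of its vectors are comparable to the successive minima, and their product is comparable to the covolume.

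\begin{df}
The \emph{defect} of a solution is $e=\sigma-\rk A_2-\rk B_2$. A \emph{flag} is a pair $F=(K,W)$ of primitive sublattices $K\subset W\subseteq\Z^n$ with $\rk W/K=m$. A solution \emph{lies over} $F$ if $AK=0$ and $B\Z^n\subseteq W$.
\end{df}

For any solution, $M$ factors through $\ker A_2/\operatorname{im}B_2$, which has rank $m+e$. Hence $e\geq0$.

\begin{lem}\label{fiber}
A solution of defect zero lies over exactly one flag, and then the columns of $B_2$ span $K_\R$ and the rows of $A_2$ span $W^\perp_\R$. The solutions over a flag $F$ map onto the pairs of homomorphisms
\[
\Z^m\xrightarrow{\ B'\ }W/K\xrightarrow{\ A'\ }\Z^m\qquad\text{with } A'B'=D\;.
\]
The fibers of this map are cosets of the lattice $\Lambda_F=(W^\perp)^n\times K^n$, which has rank $n\sigma$ and covolume $(H(K)H(W))^n$.
\end{lem}
\begin{proof}
For a solution over $F$ let $A'$ and $B'$ be induced by $A_1$ and $B_1$. They are invertible over $\mathbb Q$. So $A_1B_2=0$ and $A_2B_1=0$ give $\operatorname{im}B_2\subseteq K$ and $A_2W=0$. Conversely, any lift $B\colon\Z^n\to W$ of $(B'\ \,0)$ and any extension $A\colon\Z^n/K\to\Z^n$ of $\binom{A'}{0}$ form a solution. This describes the fibers. If $e=0$, comparing ranks shows that $K$ must be the saturation of $\operatorname{im}B_2$ and that $W=\Z^n\cap\ker A_2$. This pair is indeed a flag over which the solution lies.
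\end{proof}

\begin{pro}\label{defect}
The number of solutions of positive defect with $|A|,|B|\leq T$ is $O(T^a)$. If $m$ is even, it is $o(T^a)$.
\end{pro}
\begin{proof}
Fix $s=\rk A_2$ and $s'=\rk B_2$ with $e=\sigma-s-s'\geq1$.

\setcounter{st}{0}
\begin{st}
Let the rows of the matrix $\alpha$ be a reduced basis of the saturated row lattice of $A_2$. Let the columns of $\beta$ be a reduced basis of the saturated column lattice of $B_2$. Their lengths lie between $1$ and $O(T)$. We fix them up to factors $2$, say $|\alpha_i|\asymp Y_i$ and $|\beta_j|\asymp Z_j$. There are $O((\log T)^{s+s'})$ choices. Set $Y=\prod Y_i$ and $Z=\prod Z_j$. Writing $[\,\cdot\,]$ for the volume of the parallelepiped spanned by a system of vectors, we have $[\alpha]\asymp Y$ and $[\beta]\asymp Z$. For given $\alpha,\beta$ the number of pairs $(A_2,B_2)$ is
\begin{equation}\label{second}
\ll T^{\sigma(s+s')}(YZ)^{-\sigma}\;.
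\end{equation}
It remains to count the tuples $z=(\alpha,\beta,A_1,B_1)$. They lie in the manifold $\Omega$ of real tuples with $\alpha,\beta$ of full rank and
\[
\alpha\beta=0,\qquad\alpha B_1=0,\qquad A_1\beta=0,\qquad A_1B_1=D\;.
\]
\end{st}

\begin{st}
The group $G$ acts on $\Omega$, by $g$ on columns and by $g^{-1}$ on rows. To a point of $\Omega$ we attach a basis of $\R^n$ as follows. Take the columns of $B_1$ and of $\beta$, then $e$ vectors completing $\beta$ to a basis of $\ker A_1\cap\ker\alpha$, and finally $s$ vectors in $\ker A_1$ dual to $\alpha$. As $e\geq1$, we can give this basis determinant $1$. Hence the action is transitive, and the stabilizers are extensions of $SL_e$ by unipotent groups. They have no nontrivial characters. By the theorem of Borel and Harish-Chandra \cite{BH}, the stabilizer of a rational point therefore meets $\Gamma$ in a lattice.

\begin{cl}
The integral points of $\Omega$ for which $\alpha$ and $\beta$ span primitive lattices form finitely many $\Gamma$-orbits.
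\end{cl}
It suffices to show this for $GL_n(\Z)$. We may assume that $\beta$ consists of the first $s'$ basis vectors and $\alpha$ of the last $s$ coordinates. With respect to blocks of sizes $s',m+e,s$, the matrix $A_1$ then has blocks $0,A',A''$ and $B_1$ has blocks $B'',B',0$, where $A'B'=D$. Using $GL_{m+e}(\Z)$ we achieve $A'=(D'\ \,0)$ and $B'=\binom{D''}{C}$, where $D=D'D''$ belongs to a finite list of factorizations. Integral unipotent matrices now change $C$ by left multiples of $D''$, change $B''$ by left multiples of $B'$, and change $A''$ by right multiples of $A'$, in each case fixing the other blocks. These multiples form subgroups of finite index, which proves the claim.

For a rational point $z$ and measurable $\psi\geq0$, unfolding gives $\int_{G/\Gamma}\sum_{y\in\Gamma z}\psi(gy)\,dg=c_z\int_\Omega\psi$ with $c_z<\infty$. Here $\Omega$ carries its invariant measure. Let $\OO$ be a small neighbourhood of $1\in G$ and let $\psi$ be the characteristic function of $\OO R$. We conclude that a compact set $R\subset\Omega$ contains $O(\vol\OO R)$ of the points in the claim.
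\end{st}

\begin{st}
We obtain the invariant measure by choosing $\beta$, $\alpha$, $B_1$, $A_1$ in this order. Each variable runs through an open subset of an affine space, cut out by linear equations. Relative to the Euclidean measures on these spaces the density is
\[
[\beta]^{-s}\cdot[\alpha]^{-m}\cdot([\beta][B'])^{-m}\;.
\]
Here $B'$ is the orthogonal projection of $B_1$ to the orthogonal complement of $\beta$ in $\ker\alpha$, a space of dimension $m+e$. The bounds of the first step persist under multiplication by $\OO$. They confine $\beta$ to a set of measure $O(Z^n)$ and $\alpha$ to a set of measure $O(Y^{n-s'})$. Likewise $B_1-B'$ contributes $O(T^{ms'})$ and $A_1$ contributes $O(T^{m(s+e)})$. As $A_1B'=D$, the singular values $x_1\geq\dots\geq x_m$ of $B'$ satisfy $T^{-1}\ll x_i\ll T$. Their density for the Lebesgue measure $dB'$ is proportional to $\prod_ix_i^e\prod_{i<j}(x_i^2-x_j^2)$. Hence the number of tuples $z$ is
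\[
\ll Z^{\sigma-s}\,Y^{\sigma-s'}\,T^{m\sigma}\prod_{i=1}^m\int_{T^{-1}\ll x\ll T}x^{m+1-2i+e}\,\frac{dx}{x}\;.
\]
We multiply by (\ref{second}) and use $Y,Z\geq1$. The result is $O(T^{a-\sigma e+\xi})$, with an additional factor $\log T$ if one of the exponents $m+1-2i+e$ vanishes. Here
\[
\xi=\sum_{i=1}^m\bigl(|m+1-2i+e|-|m+1-2i|\bigr)=\sum_{i=1}^m\max(0,\,e-|m+1-2i|)\;.
\]
For the second equality, pair $i$ with $m+1-i$.
\end{st}

\begin{st}
We have $\sum_{j\in\Z}\max(0,e-|j|)=e^2$, and only integers $j$ of one parity occur in $\xi$. Hence $\xi<e^2\leq\sigma e$ for $e\geq2$. For $e=1$ we have $\xi=0$ if $m$ is even and $\xi=1$ if $m$ is odd. So we save a power of $T$ unless $m$ is odd and $\sigma=e=1$. In this case $s=s'=0$ and all exponents $m+2-2i$ are odd. No logarithm occurs, and the bound is $O(T^a)$.\qedhere
\end{st}
\end{proof}

\section{The sum over all flags}\label{sum}
We first count the bases of one lattice of rank $m$. Give the group $G^\pm$ of real $m\times m$ matrices of determinant $\pm1$ the Haar measure for which $GL_m(\Z)$ has covolume $1$. For $\delta>0$ transport it by scaling to the set $G^\pm_\delta$ where $|\det|=\delta$. For $f\in C_c(M_m(\R)^2)$ set $f_T(g)=f(g^{-1}/T,\,g/T)$ and
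\[
I(f,T,\delta)=\int_{G^\pm_\delta}f_T\;,\qquad U(T,\delta)=\vol\{g\in G^\pm_\delta\mid\ |g|,|g^{-1}|\leq T\}\;.
\]
Write $\Delta=\max(\delta,1/\delta)$. For fixed $\delta$ the limits in the next two lemmas are of a familiar kind (cf. \cite{GW}, \cite{Ma}). We need the dependence on $\delta$.

\begin{lem}\label{limit}
\begin{enumerate}
\item Let $m$ be even. Then $U(T,\delta)\ll T^w\Delta^{-1/2}$. For fixed $\delta$, the quantity $T^{-w}I(f,T,\delta)$ tends to a limit $\mu_\delta(f)$ as $T\to\infty$.
\item Let $m$ be odd. Then $U(T,\delta)\ll T^w\min(1,(T/\Delta)^{1/2})$. As $T/\Delta\to\infty$, the quantity $T^{-w}I(f,T,\delta)$ tends to a limit $\mu(f)$ which does not involve $\delta$.
\end{enumerate}
The limits are positive if $f\geq0$ and $f(0)>0$.
\end{lem}
\begin{proof}
Write $g=\kappa\diag(x_1,\dots,x_m)\kappa'$ with $\kappa,\kappa'\in O(m)$ and $x_1\geq\dots\geq x_m>0$. With respect to the multiplicative Haar measure on $\prod x_i=\delta$, the density is a constant multiple of $\prod_{i<j}(x_i/x_j-x_j/x_i)$. Let $h=\lfloor m/2\rfloor$ and substitute $x_i=Tu_i$ and $x_{m+1-i}=(Tv_i)^{-1}$ for $i\leq h$. In both integrals $u_i,v_i\ll1$, and the density is at most
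\[
\prod_{i<j}x_i/x_j=T^w\prod_{i\leq h}(u_iv_i)^{m+1-2i}\ll T^w\prod_{i\leq h}u_iv_i\;.
\]
For even $m$ we have $\prod u_i=\delta\prod v_i$. This eliminates one variable and gives $\prod u_iv_i\ll\Delta^{-1}$. For odd $m$ the $u_i,v_i$ are free variables and $x_{h+1}=\delta\prod(v_i/u_i)$. The condition $T^{-1}\ll x_{h+1}\ll T$ then gives $\prod u_iv_i\ll T/\Delta$. In both cases $\prod(u_iv_i)^{1/2}$ is integrable for the multiplicative measure, and the bounds follow.

Now fix $\kappa,\kappa'$ and strictly decreasing $u$ and $v$. In the limits considered, the $x_i$ are eventually in decreasing order. For odd $m$ we have $x_{h+1}/T\to0$ and $Tx_{h+1}\to\infty$. Hence $g/T$ tends to $\kappa\diag(u_1,\dots,u_h,0,\dots,0)\kappa'$, and similarly for $g^{-1}/T$. The density divided by $T^w$ tends to
\[
\prod_{i<j\leq h}\Bigl(\frac{u_i}{u_j}-\frac{u_j}{u_i}\Bigr)\Bigl(\frac{v_i}{v_j}-\frac{v_j}{v_i}\Bigr)\prod_{i\leq h}(u_iv_i)^{m-h}>0\;.
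\]
Dominated convergence gives the limits. They are positive as claimed, because $u$ and $v$ can be scaled to $0$ simultaneously.
\end{proof}

\begin{lem}\label{bases}
Let $g_0\in G^\pm_\delta$. The number of $g\in g_0GL_m(\Z)$ with $|g|,|g^{-1}|\leq T$ is $O(U(2T,\delta))$, uniformly in $g_0$ and $\delta$. Furthermore
\[
\sum_{g\in g_0GL_m(\Z)}f_T(g)=I(f,T,\delta)+o(T^w)\qquad(T\to\infty)\;,
\]
uniformly in $\delta$ and for $g_1=\delta^{-1/m}g_0$ in a compact set.
\end{lem}
\begin{proof}
The bound holds since the sets $g\OO$ are disjoint for a fixed small neighbourhood $\OO$ of $1$. For $m=1$ the sum equals the integral. Let $m\geq2$ and $\eta>0$. Let $\varphi\geq0$ be a continuous function on $G^\pm$ with integral $1$ and sufficiently small support around $1$. By uniform continuity of $f$, the bound just proved and lemma \ref{limit}, the sum differs by $O(\eta T^w)$ from
\[
\iint\varphi(u)\varphi(v)\sum_{\gamma}f_T(ug_0\gamma v^{-1})\,du\,dv=\int_{G^\pm}f_T(\delta^{1/m}g)\,\omega(g)\,dg\;.
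\]
Here $\omega(g)=\int\varphi_1(y)\varphi_{g_1}(gy)\,dy$ is an integral over $G^\pm/GL_m(\Z)=SL_m(\R)/SL_m(\Z)$, and $\varphi_{g_1}(y)=\sum_\gamma\varphi(y\gamma g_1^{-1})$. The function $\omega$ is bounded. It tends to $1$ at infinity by theorem \ref{mixing} for $SL_m(\R)$. This holds uniformly in $g_1$, since the $\varphi_{g_1}$ form a compact subset of $L^2$. A compact set of $g$ contributes $O(1)=o(T^w)$, and the result follows.
\end{proof}

Both sum and integral are $O(T^w\sup|f|)$. So the limits in these lemmas are also uniform for $f$ in a compact family of functions supported in a fixed bounded set.

Let $F=(K,W)$ be a flag, and let $\tau_F$ be the contribution to $\tau(\Phi,T)$ of the solutions of defect zero over $F$. We identify $W/K$ with a lattice in the orthogonal complement of $K_\R$ in $W_\R$. In an orthonormal basis of this space it equals $g_0\Z^m$, where $|\det g_0|=\delta_F:=H(W)/H(K)$. Choose integral factorizations $D=D'_jD''_j$ such that $D'_j\Z^m$ runs once through the lattices between $D\Z^m$ and $\Z^m$. The pairs in lemma \ref{fiber} are then
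\[
(A',B')=(D'_jg^{-1},\ gD''_j)\qquad\text{with } g\in g_0GL_m(\Z)\;,
\]
and $j$ and $g$ are unique. Using the orthogonal projection and the inclusion, we view $A'$ and $B'$ as real matrices of sizes $m\times n$ and $n\times m$. Define
\[
f_F(y,z)=\sum_j\int_{(\Lambda_F)_\R}\Phi\Bigl(\Bigl(\tbinom{D'_jy}{0},\,(zD''_j\ \,0)\Bigr)+\zeta\Bigr)\,d\zeta\;.
\]
These functions have uniformly bounded support. They depend continuously on the real flag and the orthonormal basis, so they lie in a compact family. Let $\ell_F\geq1$ be the largest successive minimum of $\Lambda_F$. The \emph{shape} of a lattice is its class up to similarity.

\begin{pro}\label{oneflag}
There is a constant $C$ such that, uniformly in $F$,
\[
\tau_F\ll\frac{T^{n\sigma}\,U(CT,\delta_F)}{(H(K)H(W))^n}\;.
\]
As $T/\ell_F\to\infty$ we have, uniformly for the shape of $W/K$ in a compact set,
\[
\tau_F=\frac{T^{n\sigma}}{(H(K)H(W))^n}\bigl(I(f_F,T,\delta_F)+o(T^w)\bigr)\;.
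\]
\end{pro}
\begin{proof}
Only $g$ with $|g|,|g^{-1}|\ll T$ contribute. If $\tau_F\neq0$, then $\ell_F\ll T$ by lemma \ref{fiber}. In this case a coset of $\Lambda_F$ has $O(Q)$ points of norm $O(T)$, where $Q=T^{n\sigma}(H(K)H(W))^{-n}$. Lemma \ref{bases} gives the first assertion.

Let $T/\ell_F\to\infty$. For fixed $g$, the sums of $\Phi(A/T,B/T)$ over the cosets are Riemann sums of mesh $O(\ell_F/T)$. Their total is $Q\,((f_F)_T(g)+o(1))$. In coordinates for a reduced basis of $\Lambda_F$, the relevant points of a coset lie in a box with $O(Q)$ points and all sides $\gg T/\ell_F$. Those of positive defect are zeros of a nonzero polynomial of degree at most $n$, namely a product of minors of $A_2$ and $B_2$. So there are only $O(Q\ell_F/T)$ of them. Now sum over $g$ by lemma \ref{bases}.
\end{proof}

\begin{thm}[Schmidt; Franke, Manin, Tschinkel]\label{schmidt}
\begin{enumerate}
\item The number of primitive $W\subset\Z^n$ of rank $m$ with $H(W)\leq Y$ is asymptotic to $c_{n,m}Y^n$ with $c_{n,m}>0$. The spaces $W_\R$ become equidistributed for the invariant probability measure on the Grassmannian, and the shapes become equidistributed for a probability measure on the space of shapes.
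\item Let $s,s'>0$ with $s+s'=\sigma$. The number of flags with $\rk K=s'$ and $H(K)^{m+s'}H(W)^{m+s}\leq Y$ is $O(Y\log 2Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part see \cite{S1}, \cite{S2} and also \cite{HK}. For the second see \cite{FMT} or \cite{Th}.
\end{proof}

\begin{pro}\label{weighted}
Let $\epsilon=0$ for even $m$ and $\epsilon=1$ for odd $m$. Then $T^{-a}(\log T)^{-\epsilon}\tau(\Phi,T)$ has a finite limit as $T\to\infty$. The limit is positive if $\Phi(0)>0$.
\end{pro}
\begin{proof}
By lemma \ref{fiber} and proposition \ref{defect} we may replace $\tau(\Phi,T)$ by $\sum_F\tau_F$. Call a flag \emph{inner} if $K\neq0$ and $W\neq\Z^n$. For these flags $m+s$ and $m+s'$ are at most $n-1$. So the sum of $(H(K)H(W))^{-n}$ over the inner flags converges by theorem \ref{schmidt}. The substitution $(A,B)\mapsto(B^{\mathsf T},A^{\mathsf T})$ turns the flags with $W=\Z^n$ into the flags with $K=0$ for the transpose of $M$. Among the flags which are not inner it is therefore enough to treat those with $K=0$. For them $\delta_F=H(W)$.

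Let $m$ be even. By proposition \ref{oneflag} and lemma \ref{limit}, we have $T^{-a}\tau_F\ll(H(K)H(W))^{-n}$ for inner flags and $T^{-a}\tau_F\ll H(W)^{-n-1/2}$ for $K=0$. Both bounds are summable. By dominated convergence
\[
T^{-a}\sum_F\tau_F\longrightarrow\sum_F\frac{\mu_{\delta_F}(f_F)}{(H(K)H(W))^n}\;.
\]
This is finite, and it is positive if $\Phi(0)>0$.

Let $m$ be odd. The inner flags contribute $O(T^a)$. For $K=0$ we have
\begin{equation}\label{tail}
\tau_F\ll T^aH(W)^{-n}\min\bigl(1,(T/H(W))^{1/2}\bigr)\;.
\end{equation}
Fix $\eta>0$ and a compact set of shapes whose interior has measure greater than $1-\eta$. By (\ref{tail}), theorem \ref{schmidt} and partial summation, the $W$ with $H(W)>T^{1-\eta}$ or with shape outside this set contribute $O(\eta T^a\log T)+O_\eta(T^a)$. For the other $W$, Minkowski's second theorem gives $\ell_F\ll H(W)\leq T^{1-\eta}$. Hence proposition \ref{oneflag} and lemma \ref{limit} yield
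\[
\tau_F=T^aH(W)^{-n}\bigl(\theta(W_\R)+o(1)\bigr)
\]
uniformly, where $\theta(W_\R)=\mu(f_F)$. This number does not depend on the orthonormal basis, by the invariance of the Haar measure. So $\theta$ is a continuous function on the Grassmannian, and it is positive if $\Phi(0)>0$. Theorem \ref{schmidt} and partial summation give
\[
\sum_{H(W)\leq Y}H(W)^{-n}\theta(W_\R)=\Bigl(n\,c_{n,m}\int\theta+o(1)\Bigr)\log Y\;.
\]
Omitting the excluded shapes changes this sum by $O(\eta\log Y)+O_\eta(1)$. We take $Y=T^{1-\eta}$ and let first $T\to\infty$ and then $\eta\to0$. It follows that the flags with $K=0$ contribute $(n\,c_{n,m}\int\theta+o(1))\,T^a\log T$.
\end{proof}

The limit in proposition \ref{weighted} is the integral of $\Phi$ against a nonzero Radon measure $\mu_M$ on $M_n(\R)^2$. This statement is unaffected by the linear change of variables made in section \ref{resolution}. Replacing $T$ by $uT$ shows that $\mu_M(uS)=u^a\mu_M(S)$ for $u>0$ and all Borel sets $S$. Hence the set $\{\|A\|,\|B\|\leq1\}$ has a positive measure $c$, and its boundary has measure zero. We may therefore replace $\Phi$ by the characteristic function of this set, which proves the last part of the main theorem.

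\begin{thm}
Let $M\in M_n(\Z)$ have rank $m$ with $0<m<n$. For every norm there is a constant $c>0$ such that
\[
\tau_2(T,M)\sim\begin{cases}
c\,T^{\,n(n-m)+m^2/2}&\text{if $m$ is even}\\
c\,T^{\,n(n-m)+(m^2-1)/2}\log T&\text{if $m$ is odd}\;.
\end{cases}
\]
\end{thm}

\end{document}
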